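# Routing versus Coding in Radio Networks: A Random Access Perspective

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks how much network coding can raise the broadcast throughput of a radio network, in which a node hears a packet only when exactly one of its neighbors transmits. Alon, Ghaffari, Haeupler and Khabbazian showed that in an $n$-node network the gain over routing can be of order $\log\log n$, and that it never exceeds order $\log n$. We determine the largest gain.

We prove three results. First, the largest gain is $\Theta(\log n)$. It is attained by explicit two-hop networks in which coding at the source alone gives throughput arbitrarily close to one, while routing gives $O(1/\log n)$. Second, among two-hop networks with $m$ relays, the largest gain is $\ln m$ up to an additive $O(\log\log m)$. Third, if the receiver degrees of a two-hop network differ by a factor of at most $\kappa$, the largest gain is $\Theta(\log\kappa+\log\log n)$. The converse is built on the chain inequality of Minero, Franceschetti and Tse for random access channels.

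## I. Introduction

Broadcasting a stream of messages from one node to all others is a basic task in a communication network. It can be done by routing, where nodes store and forward messages, or by network coding [3], where packets mix several messages. In a directed wired network the two achieve the same broadcast throughput, by Edmonds' theorem on disjoint branchings [4]. Wireless networks are harder to analyze, because one transmission reaches many nodes and simultaneous transmissions collide. The radio network model of Chlamtac and Kutten [2] retains exactly these two features.

Alon, Ghaffari, Haeupler and Khabbazian [5] compared routing and coding in this model. They proved that routing achieves throughput $\Omega(1/\log n)$ in every $n$-node network, and that in some networks even coding achieves only $O(1/\log n)$. They also found networks in which coding beats routing by a factor $\Theta(\log\log n)$. Since no throughput exceeds one, these results place the largest ratio between order $\log\log n$ and order $\log n$. To our knowledge, neither end has since been improved. In this paper we show that the upper end is the right one.

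Our starting point is the treatment of random access by Minero, Franceschetti and Tse [1]. They attach an auxiliary receiver to every set $A$ of active users, and write $r_i(A)$ for the rate delivered to it by user $i$. For a channel of unit capacity, they show that every ordering of the users satisfies

$$\sum_{j} r_{i_j}(\{i_1,\dots,i_j\})\le 1. \tag{1}$$

They then average (1) over all orderings [1, Prop. 6 and Thm. 7]. Thus nested active sets share one unit of capacity, and a transmission cannot be efficient at many levels of contention at once. A two-hop radio network is a collision channel whose auxiliary receivers are real, so the same principle applies to it.

Used directly, however, (1) limits coding as much as routing. Our contribution is a construction that makes it act on routing alone. The relays form many groups. Each receiver has a single neighbor in most groups, and a set of neighbors at some level of contention in the remaining few. A code spreads a batch of messages over all groups and treats the crowded ones as erasures. A routed message can afford only a few groups, and some receiver is crowded in precisely those. To reach that receiver, routing must serve every level of contention, and (1) gives the price.

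We prove one outer bound for this construction and apply it to two examples. Dyadic intervals give small networks and the order $\log n$. The family of all subsets gives the exact leading constant in terms of the number of relays. We then show that unequal receiver degrees are necessary for a gain above order $\log\log n$.

Some further work is related. Counting how many degree scales one round can serve is the basis of the radio lower bounds in [6] and [5]. Logarithmic coding gains are known when packets are lost at random [7], and in a node-capacitated model without collisions [8]. The networks considered here have collisions and no random losses.

Section II defines the problem and gives routing schemes. Section III contains the construction and the outer bound. Sections IV and V treat the two examples, and Section VI treats receiver degrees. Section VII discusses the scope of the results.

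## II. Broadcast in a Radio Network

We write $[m]=\{1,\dots,m\}$ and $H_m=\sum_{j=1}^m 1/j$.

### A. Problem formulation

A *radio network* is a connected undirected graph $G$ with $n\ge2$ nodes, one of which is the *source*. The source holds $k$ messages, each an element of a finite field with at least $n$ elements. In each round, every node either listens or transmits one field element, called a *packet*. A listening node hears a packet if and only if exactly one of its neighbors transmits.

**Definition 1.** A *schedule* specifies in advance which nodes transmit in each round, and how each of them computes its packet from what it knows. At the end, every node must be able to recover all $k$ messages. A schedule is *$g$-sparse* if every packet is a function of at most $g$ messages. It is a *routing schedule* if every packet is one of the messages.

**Definition 2.** The *coding throughput* $T_C(G)$ is the supremum of $k/\tau$ over all schedules that deliver $k$ messages in $\tau$ rounds. The suprema over $g$-sparse schedules and over routing schedules are $T_g(G)$ and $T_R(G)$. The *coding gain* is $\gamma(G)=T_C(G)/T_R(G)$.

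A node hears at most one packet per round, so

$$T_R\le T_1\le T_g\le T_C\le 1.$$

In a *two-hop network*, the source is adjacent to $m$ *relays*, each remaining node is a *receiver* adjacent to some relays, and there are no other edges.

### B. An inner bound to the routing throughput

Suppose that senders $1,\dots,m$ hold the messages, and that each of several listeners is adjacent to a nonempty set of senders. A *template* $\mathcal T$ is a finite list of pairs $(A,s)$ with $s\in A\subseteq[m]$. It *serves* a set $N$ if $A\cap N=\{s\}$ for one of its pairs. Its *cost* is $c(\mathcal T)=\sum_{(A,s)}1/|A|$. Permutations of $[m]$ act on templates by relabeling the senders.

**Lemma 1.** *Suppose that, for a fraction $\rho$ of the permutations $\sigma$, the template $\sigma\mathcal T$ serves the neighborhood of every listener. Then $\rho\,m!$ messages can be routed to all listeners in $m!\,c(\mathcal T)$ rounds.*

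*Proof.* See Appendix I.

**Proposition 2.** *A two-hop network with $m$ relays has $T_R\ge 1/(1+H_m)$. Any network with $n$ nodes and maximum degree $\Delta$ has $T_R\ge 1/(3H_{\min(n,\Delta^2)})$.*

*Proof.* See Appendix I.

The order $1/\log n$ is due to [5], and we claim no novelty for Proposition 2. We prove it because we need its constants.

## III. Networks That Separate Routing from Coding

### A. The construction

The following definition extracts what we need from (1).

**Definition 3.** A *chain measure* on a finite set $\mathcal X$ assigns weights $\omega(R)\ge0$ to the nonempty subsets $R\subseteq\mathcal X$, so that

$$\sum_{R:\ |R\cap B|=1}\omega(R)\le 1\qquad\text{for every }B\subseteq\mathcal X. \tag{2}$$

Its *mass* is $\Lambda=\sum_R\omega(R)$, which we assume positive.

In the language of random access, $R$ is the set of active users and $B$ is the set of users assigned to a slot. If $R$ is drawn from $\omega/\Lambda$, then (2) says that no slot succeeds with probability above $1/\Lambda$.

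Fix a chain measure $\omega$ and integers $1\le b<L$. For each $R$ with $\omega(R)>0$, fix an element $x_R\in R$. The two-hop network $G(\omega,L,b)$ is defined as follows.

- The relays are the elements of $[L]\times\mathcal X$. The set $\{i\}\times\mathcal X$ is called *group $i$*.
- There is a receiver $(R,J)$ for every $R$ with $\omega(R)>0$ and every $J\subseteq[L]$ with $|J|\le b$. Its neighborhood is

$$N(R,J)=\big([L]\times\{x_R\}\big)\cup\big(J\times R\big).$$

Thus receiver $(R,J)$ sees a copy of $R$ in each group of $J$, and exactly one relay in every other group.

### B. An inner bound to the coding throughput

**Proposition 3.** *For $1\le g\le L-b$, the network $G(\omega,L,b)$ has $T_g\ge g/L$. In particular, $T_C\ge 1-b/L$.*

*Proof.* The source encodes each batch of $g$ messages into $L$ packets with a Reed–Solomon code, so that any $g$ of the packets determine the batch. It transmits one packet per round, batch after batch. All relays of group $i$ repeat the $i$th packet of each batch in the round after the source sends it. They listen in all other rounds, and the receivers never transmit.

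Since $L\ge2$, group $i$ is listening when its packet is sent. Each relay misses at most one packet of each batch. Receiver $(R,J)$ hears the $i$th packet for every $i\notin J$. Hence every node obtains at least $L-b\ge g$ packets of each batch. Sending $a$ batches takes $aL+1$ rounds, and we let $a\to\infty$. ∎

### C. An outer bound to the routing throughput

The next theorem is the main step of the paper.

**Theorem 4.** *Let $\omega$ be a chain measure of mass $\Lambda$. For every $g\ge1$ and $0<\theta<b/L$, the network $G(\omega,L,b)$ satisfies*

$$T_g\ \le\ \frac{g}{\Lambda}\cdot\frac{1+\Lambda/b+1/(\theta b)}{1-\theta L/b}. \tag{3}$$

The idea is as follows. Fix a message and a set $R$. Either some transmission of that message is alone in all of $[L]\times R$, or each of its transmissions there can be blocked by adding one group to $J$. The first event is rare by (2). In the second case, the message must use so many transmissions that $b$ groups cannot block them all.

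*Proof.* Consider a $g$-sparse schedule that delivers $k$ messages in $\tau$ rounds. Let $A_t$ be the set of relays that transmit in round $t$. A *transmission* is a pair $(t,s)$ with $s\in A_t$. It is *isolated in* a set $U$ of relays if $A_t\cap U=\{s\}$.

For each transmission, fix a set of at most $g$ messages that determine its packet, and say that it *carries* them. For each message $\mu$ and each receiver, some transmission carrying $\mu$ is isolated in that receiver's neighborhood. Otherwise, nothing the receiver hears would depend on $\mu$.

*Step 1: one message.* Fix $R$ with $\omega(R)>0$, and fix $K\subseteq[L]$. A transmission $(t,s)$ by a relay of group $i$ is said to have

- *type 1* if it is isolated in $[L]\times R$;
- *type 2* if it is isolated in $[L]\times\{x_R\}$;
- *type 3* if it is isolated in $(K\cup\{i\})\times R$.

A transmission may have several types, or none. Let $Z_j(\mu)$ count the transmissions of type $j$ that carry $\mu$. We claim that

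$$Z_1(\mu)+\frac{|K|+Z_2(\mu)+Z_3(\mu)}{b}\ \ge\ 1. \tag{4}$$

Suppose not. Then $Z_1(\mu)=0$ and $|K|+Z_2(\mu)+Z_3(\mu)<b$.

Let $(t,s)$ be a transmission of type 2 or 3 that carries $\mu$. Then $s\in[L]\times R$, but the transmission does not have type 1. So we can choose a second relay in $A_t\cap([L]\times R)$, which we call its *blocker*. Let $J$ consist of $K$ and the groups of all these blockers. Then $|J|\le b$, so $(R,J)$ is a receiver. Every blocker lies in $J\times R\subseteq N(R,J)$.

Some transmission $(t,s)$ carrying $\mu$ is isolated in $N(R,J)$. If $s\in[L]\times\{x_R\}$, this transmission has type 2. Otherwise $s$ lies in $\{i\}\times R$ for some $i\in J$. Since $(K\cup\{i\})\times R\subseteq N(R,J)$, the transmission then has type 3. In both cases its blocker is a second element of $A_t\cap N(R,J)$. This contradiction proves (4).

*Step 2: all messages.* Let $z_j(t)$ count the transmissions of type $j$ in round $t$. Each transmission carries at most $g$ messages, so summing (4) over $\mu$ gives

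$$k\Big(1-\frac{|K|}{b}\Big)\ \le\ g\sum_{t=1}^{\tau}\Big(z_1(t)+\frac{z_2(t)+z_3(t)}{b}\Big). \tag{5}$$

*Step 3: averaging.* Draw $R$ from $\omega/\Lambda$. Independently, form $K$ by including each group with probability $\theta$, independently of the other groups.

For a fixed $K'\subseteq[L]$, let $B$ be the projection of $A_t\cap(K'\times\mathcal X)$ on $\mathcal X$. If $|A_t\cap(K'\times R)|=1$, then $|R\cap B|=1$. Hence (2) gives

$$\Pr\{|A_t\cap(K'\times R)|=1\}\le 1/\Lambda. \tag{6}$$

Taking $K'=[L]$ shows that $\mathbb E\,z_1(t)\le1/\Lambda$. By definition, $z_2(t)\le1$.

Next, let $s\in A_t$ belong to group $i$. The event that $(t,s)$ has type 3 is independent of the event $\{i\in K\}$. The intersection of these two events is $\{A_t\cap(K\times R)=\{s\}\}$. Therefore

$$\mathbb E\,z_3(t)=\frac1\theta\sum_{s\in A_t}\Pr\{A_t\cap(K\times R)=\{s\}\}=\frac1\theta\Pr\{|A_t\cap(K\times R)|=1\}\le\frac1{\theta\Lambda},$$

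where the last step applies (6) conditionally on $K$. Since $\mathbb E|K|=\theta L$, taking expectations in (5) yields

$$k\Big(1-\frac{\theta L}{b}\Big)\le g\,\tau\Big(\frac1\Lambda+\frac1b+\frac1{\theta b\Lambda}\Big),$$

which proves (3). ∎

*Remark 1:* For routing, the proof uses only the record of which relay sent which message in which round. It therefore applies to every successful execution of a randomized or adaptive routing algorithm.

*Remark 2:* Splitting messages does not help routing. Suppose that each message is cut into $f$ pieces and each packet holds $f$ pieces. The proof then applies with $kf$ pieces and $g=f$, and gives the same bound on $k/\tau$.

## IV. Example 1: Dyadic Intervals

Let $\mathcal X=\{0,1\}^h$. An *interval of level $\ell$*, for $0\le\ell\le h$, is the set of all $2^\ell$ strings with a given prefix of length $h-\ell$. Set $\omega(R)=|R|/2^{h+1}$ if $R$ is an interval, and $\omega(R)=0$ otherwise.

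**Lemma 5.** *This $\omega$ is a chain measure of mass $(h+1)/2$.*

*Proof.* Each level has total weight $1/2$, which gives the mass. Let $X$ be uniform on $\mathcal X$, and let $R_0\subset\dots\subset R_h$ be the intervals containing $X$. Fix $B$, and put $u_\ell=\Pr\{R_\ell\cap B\ne\emptyset\}$ and $u_{-1}=0$.

Suppose that $\ell\ge1$ and that $R_\ell$ contains exactly one point of $B$. Given $R_\ell$, the interval $R_{\ell-1}$ is a uniformly chosen half of it, and so misses that point with probability $1/2$. Hence

$$\tfrac12\Pr\{|R_\ell\cap B|=1\}\le u_\ell-u_{\ell-1}.$$

This inequality is also true for $\ell=0$. Summed over $\ell$, its left side is the sum in (2), and its right side telescopes to $u_h\le1$. ∎

**Theorem 6.** *Let $c\ge2$ and $h\ge8c+1$ be integers, and let $\omega$ be as above. The network $G(\omega,ch,h)$ has at most $3(2ec)^h$ nodes, and satisfies*

$$T_C\ge1-\frac1c,\qquad T_g\le\frac{16\,g}{3(h+1)}\quad\text{for every }g\ge1.$$

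*Proof.* There are $ch2^h$ relays and fewer than $2^{h+1}$ intervals. The number of sets $J$ is $\sum_{j\le h}\binom{ch}{j}\le(ec)^h$. This gives the bound on the number of nodes. The bound on $T_C$ is Proposition 3.

Apply Theorem 4 with $\theta=1/(4c)$. The last fraction in (3) has denominator $3/4$ and numerator

$$\frac32+\frac{8c+1}{2h}\le2.$$

Since $\Lambda=(h+1)/2$, the bound on $T_g$ follows. ∎

For fixed $c$, these networks have routing throughput $O(1/\log n)$. This is the lowest order that any network can have, although their coding throughput is within $1/c$ of the maximum possible.

### A. The largest coding gain

**Corollary 7.** *Let $\Gamma(n)$ be the largest coding gain among radio networks with at most $n$ nodes. For $n\ge2^{53}$,*

$$\frac{\log_2n-2}{32}\ \le\ \Gamma(n)\ \le\ 3(1+\ln n).$$

*Likewise, as $\Delta\to\infty$, the largest gain among networks of maximum degree at most $\Delta$ is $\Theta(\log\Delta)$.*

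*Proof.* The upper bounds follow from $T_C\le1$ and Proposition 2.

For the lower bound, take $c=2$ and $h=\lfloor(\log_2n-2)/3\rfloor\ge17$. There are at most $2^{2h}$ sets $J$, so the number of nodes is at most

$$1+2h2^h+2^{3h+1}\le2^{3h+2}\le n.$$

By Theorem 6, the gain is at least $3(h+1)/32\ge(\log_2n-2)/32$. A network with at most $\Delta$ nodes has maximum degree at most $\Delta$, which gives the last claim. ∎

### B. How many messages must be mixed

Take $c=2$ and $h\ge17$. For $1\le g\le h$, Proposition 3 and Theorem 6 give

$$\frac{g}{2h}\le T_g\le\frac{16g}{3h}.$$

Thus the throughput grows linearly with the number of messages mixed in a packet. Constant throughput requires packets that depend on $\Omega(\log n)$ messages, whether or not the code is linear.

The gain also appears for short streams. One batch of $h$ messages takes $2h+1$ rounds with coding, and at least $3h(h+1)/16$ rounds with routing.

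## V. Example 2: All Subsets

Let $\mathcal X=[u]$, and give every nonempty set $R$ the weight

$$\omega(R)=\frac1{|R|\binom u{|R|}}.$$

The next lemma is the permutation average of (1), as computed in [1], for one slot of a collision channel.

**Lemma 8.** *This $\omega$ is a chain measure of mass $H_u$.*

*Proof.* The sets of size $j$ have total weight $1/j$, which gives the mass. Let $i_1,\dots,i_u$ be a uniformly random ordering of $[u]$, and let $R_j=\{i_1,\dots,i_j\}$. Given $R_j$, the element $i_j$ is uniform on $R_j$. So the sum in (2) equals

$$\sum_j\frac1j\Pr\{|R_j\cap B|=1\}=\sum_j\Pr\{R_j\cap B=\{i_j\}\}.$$

The $j$th event on the right says that $i_j$ is the first element of $B$ in the ordering. These events are disjoint, so the sum is at most one. ∎

The mass $H_u$ matches the harmonic number in Proposition 2. This allows us to identify the leading constant.

**Theorem 9.** *Let $\Gamma_2(m)$ be the largest coding gain among two-hop networks with at most $m$ relays. As $m\to\infty$,*

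$$\ln m-4\ln\ln m-O(1)\ \le\ \Gamma_2(m)\ \le\ \ln m+2.$$

*Proof.* The upper bound follows from Proposition 2. For the lower bound, let $\lambda=\lceil\ln m\rceil$, and choose

$$b=\lambda^3,\qquad L=\lambda^4,\qquad \theta=\lambda^{-2},\qquad u=\lfloor m/L\rfloor.$$

The network $G(\omega,L,b)$ has at most $m$ relays. Proposition 3 gives $T_C\ge1-1/\lambda$. Since $H_u\le2\lambda$, Theorem 4 gives

$$T_R\le\frac1{H_u}\cdot\frac{1+2/\lambda^2+1/\lambda}{1-1/\lambda}.$$

Hence $\gamma\ge(1-O(1/\lambda))H_u=H_u-O(1)$. Finally, $H_u\ge\ln(u+1)\ge\ln m-4\ln\lambda$. ∎

## VI. Comparison with Nearly Regular Networks

The *spread* of a two-hop network is the ratio of its largest receiver degree to its smallest. The networks of Theorem 6 have large spread. The next theorem shows that this is necessary, and interpolates between the order found in [5] and that of Corollary 7.

**Theorem 10.** *For all sufficiently large $n$ and all $2\le\kappa\le n$, the largest coding gain among two-hop networks with at most $n$ nodes and spread at most $\kappa$ is*

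$$\Theta(\log\kappa+\log\log n),$$

*with absolute implied constants.*

*Proof.* See Appendix II.

The $\log\log n$ term in the lower bound is the phenomenon discovered in [5], and the appendix includes a short proof of it. The $\log\kappa$ term comes from Theorem 6. In particular, no family of two-hop networks with polylogarithmic spread has a gain above order $\log\log n$.

## VII. Discussion and Practical Considerations

The coded scheme that attains the largest gain is simple. The source applies an erasure code of length $O(\log n)$, and the relays repeat packets in a fixed rotation. Corollary 7 shows that, in the worst case, no coding scheme can improve on routing by more than a constant times what this one does.

The results have three limitations. First, the leading constant is determined in terms of the number of relays, but not in terms of the total number of nodes. Second, the extremal networks are general graphs, and we make no claim that they arise from points in the plane. Third, the routing schedules of Lemma 1 are centralized and have long periods. They serve to bound the throughput and are not proposed as protocols.

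Finally, we considered a single source. It would be interesting to know whether the blocking argument of Theorem 4 gives larger gains when several sessions share the network.

## Appendix I: Proofs of Lemma 1 and Proposition 2

*Proof of Lemma 1.* Fix a pair $(A,s)$ of the template, and let $a=|A|$. For every $A'$ of size $a$ and every $s'\in A'$, exactly $(a-1)!\,(m-a)!$ permutations map $(A,s)$ to $(A',s')$.

For each $A'$ of size $a$, reserve that many rounds in which only members of $A'$ may transmit. Sender $s'\in A'$ assigns these rounds one-to-one to the permutations that map $(A,s)$ to $(A',s')$. The pair $(A,s)$ thus uses

$$\binom ma(a-1)!\,(m-a)!=\frac{m!}{a}$$

rounds. Doing this for every pair uses $m!\,c(\mathcal T)$ rounds.

Associate a distinct message with each $\sigma$ for which $\sigma\mathcal T$ serves all neighborhoods. A sender transmits that message in the rounds it has assigned to $\sigma$, and is otherwise silent. For each listener, some pair $(A',s')$ of $\sigma\mathcal T$ meets its neighborhood exactly in $s'$. The listener hears the message in the corresponding round. ∎

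*Proof of Proposition 2.* Consider the template $([j],j)$, $1\le j\le m$. It has cost $H_m$, and it serves every nonempty set through the smallest element of that set. By Lemma 1, $m$ senders can route $m!$ messages to all their listeners in $m!\,H_m$ rounds. In a two-hop network, the source first sends these messages to the relays in $m!$ rounds. This proves the first claim.

For a general network, let $m=\min(n,\Delta^2)$, and divide the nodes into layers by their distance from the source. Color each layer with at most $m$ colors, so that two nodes with a common neighbor receive different colors. A greedy coloring does this, since each node conflicts with at most $\Delta(\Delta-1)$ others.

A node in layer $j+1$ has at least one neighbor in layer $j$, and at most one of each color. We may therefore treat each color class as a single sender. So layer $j$ can pass a batch of $m!$ messages to layer $j+1$ in $m!\,H_m$ rounds.

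Let layer $j$ transmit only in rounds congruent to $j$ modulo 3. In those rounds, layers $j+1$ and $j+2$ are silent, so layer $j+1$ hears only layer $j$. All layers can thus work in a pipeline, which advances by one batch every $3\,m!\,H_m$ rounds. The second claim follows by letting the number of batches grow. ∎

## Appendix II: Proof of Theorem 10

*Upper bound.* Let there be $m$ relays. We may assume that $m\ge2$, since otherwise Proposition 2 bounds the gain by 2. Let $d$ and $D\le\kappa d$ be the smallest and largest receiver degrees. Put

$$a=\Big\lfloor\frac m{2D}\Big\rfloor+1,\qquad r=\lceil\log_2(4n)\rceil,\qquad z=\Big\lfloor\frac ar\Big\rfloor,\qquad M=\min\Big\{m,\Big\lceil\frac md\ln(4n)\Big\rceil\Big\}.$$

Form a random template with two kinds of pairs.

- For each $s\in[z]$, include $r$ independent pairs $(A,s)$, where $A\setminus\{s\}$ is a uniformly random subset of $[m]\setminus\{s\}$ of size $a-1$.
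- For each $j$ with $z<j\le M$, include the pair $([j],j)$.

The first kind costs $zr/a\le1$. We have $z+1>m/(2Dr)$ and $M\le2(m/d)\ln(4n)$. Hence the second kind costs at most $1+\ln(4\kappa r\ln(4n))$. So every realization of the template has cost at most

$$C=2+\ln\big(4\kappa r\ln(4n)\big)=O(\log\kappa+\log\log n).$$

Fix a receiver, and relabel the relays by an independent uniformly random permutation. The receiver's neighborhood $N$ becomes a uniformly random set of a given size between $d$ and $D$. There are three cases.

1. The set $N$ misses $[M]$. This is impossible if $M=m$. Otherwise it has probability at most $e^{-Md/m}\le1/(4n)$.
2. The smallest element of $N$ lies in $(z,M]$. Then a pair of the second kind serves $N$.
3. The set $N$ contains some $s\le z$. Given $N$, each of the $r$ pairs belonging to $s$ fails to serve $N$ with probability at most $(a-1)(D-1)/(m-1)\le1/2$, independently of the others. All of them fail with probability at most $1/(4n)$.

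Each receiver is therefore unserved with probability at most $1/(2n)$. By the union bound and averaging, some fixed template of cost at most $C$ serves all receivers under at least half of the permutations. Lemma 1 then gives $T_R\ge1/(1+2C)$, and hence $\gamma\le1+2C$.

*Lower bound of order $\log\log n$.* Let $m$ be the largest even integer not exceeding $\log_2n-1$. Take $m$ relays, and one receiver for each set of at least $m/2$ relays. This network has at most $n$ nodes and spread 2. The scheme of Proposition 3, with one relay per group, gives $T_C\ge1/2$.

Fix a routing schedule and a message, and start with $U=[m]$. As long as $|U|\ge m/2$, some transmission $(t,s)$ of the message is isolated in $U$. This implies that $|A_t|\le m-|U|+1$. Delete $s$ from $U$ and repeat.

The process finds distinct transmissions of the message whose weights $1/|A_t|$ sum to at least $H_{m/2+1}$. The weights of all transmissions in one round sum to at most one. Hence $\tau\ge kH_{m/2+1}$, and $\gamma=\Omega(\log\log n)$.

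*Lower bound of order $\log\kappa$.* Let

$$h=\big\lfloor\min\{\log_2\kappa,\ (\log_2n-2)/3\}\big\rfloor.$$

Suppose first that $h\ge17$, and use the network of Theorem 6 with $c=2$. It has at most $n$ nodes. Its receiver degrees lie between $L$ and $2^hL$, so its spread is at most $\kappa$. Its gain is at least $3h/32$, which is $\Omega(\log\kappa)$ because $\kappa\le n$.

If $h<17$ and $n$ is large, then $\kappa$ is bounded and the previous lower bound suffices. Taking the better of the two networks completes the proof. ∎
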